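\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\proof}{\noindent\textbf{Proof} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{The critical probability in fractal percolation:\\ computability and new upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $p_c(M)$ be the critical probability of $M$-adic fractal percolation in the plane. Don constructed lower bounds that converge to $p_c(M)$, without an error estimate. We prove that the $n$th bound is within $C(M)/n$ of $p_c(M)$, where $C(M)$ can be computed from $M$. This gives upper bounds converging to $p_c(M)$, and shows that $p_c(M)$ is a computable number.

By a separate argument, which needs no computer, we prove that $p_c(2)<0.95$, $p_c(3)<0.93$ and $p_c(4)<0.92$. The previous bounds were $0.993$, $0.940$ and $0.972$.

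\section{Introduction}

Fix an integer $M\ge2$ and $p\in[0,1]$. Mandelbrot's fractal percolation \cite{Man} starts from $K_0=[0,1]^2$. The set $K_{n+1}$ arises by cutting each square of $K_n$ into $M^2$ equal squares and keeping each of these independently with probability $p$. Let $\theta(p)$ be the probability that $K=\bigcap_nK_n$ connects the left and right sides of $K_0$, and put $p_c(M)=\inf\{p:\theta(p)>0\}$. Connections in $K_n$ will always be made through squares sharing a full edge. Write $\theta_n(p)$ for the probability that $K_n$ connects the left and right sides, and $\pi_n(p)$ for the probability that it connects some two different sides. By compactness, $\theta(p)\ge\lim_n\theta_n(p)$.

Chayes, Chayes and Durrett \cite{CCD} proved that $0<p_c(M)<1$. Later Dekking and Meester \cite{DM} obtained $p_c(3)<0.991$, and White \cite{White} obtained $p_c(2)\ge0.810$. The best bounds so far (see the survey \cite{KT}) are the computer aided bounds of Don \cite{Don}:
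$$
0.881<p_c(2)<0.993,\qquad 0.784<p_c(3)<0.940,\qquad p_c(4)<0.972 .
$$
His lower bounds rest on the following criterion \cite[Theorem 1]{Don}. Here $p_c^{site}$ is the threshold of site percolation on $\mathbb Z^2$, which exceeds $0.556$ \cite{BE}.
\begin{equation}\label{don}
\text{If }\pi_n(p)<p_c^{site}\text{ for some }n,\text{ then }p<p_c(M).
\end{equation}
Don showed that the numbers $p_c^n(M)=\sup\{p:\pi_n(p)<p_c^{site}\}$ increase to $p_c(M)$. His argument gives no rate, so it does not tell when a given precision has been reached. He also constructed a decreasing sequence of upper bounds, but did not determine its limit. We will see in Section \ref{sec:num} that for $M=4$ this limit is not $p_c(4)$.

Our main result is a quantitative converse of (\ref{don}).

\begin{theorem}\label{thm1}
For every $M\ge2$ there is a constant $C(M)$, computable from $M$, such that for all $n\ge1$ and all $p$,
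$$
\pi_n(p)\ge\tfrac12\quad\Longrightarrow\quad p_c(M)\le p+\frac{C(M)}n .
$$
In particular, $0\le p_c(M)-p_c^n(M)\le C(M)/n$. Moreover, there is an algorithm which, given $M$ and a rational $\varepsilon>0$, determines $p_c(M)$ up to an error $\varepsilon$.
\end{theorem}

For ordinary percolation on $\mathbb Z^d$, computability of the threshold is due to H\"aggstr\"om \cite{Hag}. The constant $C(M)$ in our proof is far too large for numerical use. We therefore obtain numerical bounds in a different way, by counting chains of discarded squares.

\begin{theorem}\label{thm2}
The following bounds hold:
\begin{enumerate}
\item $p_c(2)<0.95$, $p_c(3)<0.93$ and $p_c(4)<0.92$;
\item $p_c(M)<0.93$ for all $M\ge5$.
\end{enumerate}
\end{theorem}

We do not improve the numerical lower bounds, and we do not know whether $1/n$ is the true order of $p_c-p_c^n$. The analogy with a one-dimensional recursion near a quadratic tangency suggests $1/n^2$, but this is only a heuristic.

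Theorem \ref{thm1} is proved in Section \ref{sec:conv}. It uses the bound $p_c(M)<0.95$ from Theorem \ref{thm2}, whose proof in Sections \ref{sec:chains} and \ref{sec:num} is independent of Section \ref{sec:conv}.

\section{A convergent sequence of upper bounds for $p_c(M)$}\label{sec:conv}

The idea is as follows. Suppose crossings survive $n$ construction steps. We show that one of these steps does local damage of order at most $1/n$. This damage can be repaired by raising $p$ slightly in the larger squares. The required increase decays geometrically with the number of levels in between, so the repair can be repeated forever.

Looking for a state that reproduces itself after a small increase of $p$ is also the strategy of \cite[Section 3.2]{Don}, there on a finite alphabet. Trading one parameter against another by comparing pivotal probabilities goes back to Aizenman and Grimmett \cite{AG}. The factorization in Lemma \ref{lem:product} is in the spirit of Kesten \cite{Kesten}.

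\subsection{Level-dependent parameters}

A \emph{$k$-square}, or square of \emph{level} $k$, is a set $M^{-k}([i,i+1]\times[j,j+1])$ with $i,j\in\mathbb Z$. Let $\bp=(p_1,\dots,p_N)$. Each $k$-square in the plane with $1\le k\le N$ is \emph{retained} with probability $p_k$, and is a \emph{hole} otherwise. These choices are independent, and are also made inside larger holes.

The $N$-squares are called \emph{pixels}. A pixel is \emph{open} if it lies in no hole, and \emph{closed} otherwise. Paths consist of pixels, consecutive ones sharing an edge. Let $U$ be the set of open pixels, and let $U^j\supseteq U$ be the set obtained by ignoring the holes of level at most $j$. The law of $U^j$ is invariant under the symmetries of the grid $M^{-j}\mathbb Z^2$, and $M^jU^j$ has the law of $U$ for the vector $(p_{j+1},\dots,p_N)$. For $\bp=(p,\dots,p)$, the part of $U$ in the unit square is $K_N$.

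We use Russo's formula and the Harris and BK inequalities \cite[Chapter 2]{Grim}. We also use planar duality: a rectangle has no open crossing in one direction if and only if it is crossed in the other direction by a sequence of closed pixels in which consecutive ones intersect.

Let $S=[0,5]\times[0,1]$, let $H$ be the event that $S$ has an open horizontal crossing, and put $f(\bp)=\PP(H)$. For $\bp=(p,\dots,p)$ of length $N$ we write $f_N(p)$. Clearly $f_{N+1}(p)\le f_N(p)\le\theta_N(p)$. Set
$$
\kappa=\frac1{25M^2},\qquad \rho=1-\kappa .
$$
In this section a \emph{constant} is a positive number depending only on $M$. The proofs specify each constant effectively.

\subsection{Crossing long rectangles}

The first lemma is a quantitative, finite-level relative of \cite[Lemma 5.1]{DM}; see also \cite{FF}. As in those papers, we link translated crossings by the Harris inequality.

\begin{lemma}\label{lem:rsw}
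There are constants $\alpha$ and $n_0$ such that if $\kappa\le p\le\rho$, $n\ge n_0$ and $\pi_n(p)\ge1/2$, then $f_{\lfloor n/2\rfloor}(p)\ge\alpha$.
\end{lemma}

\proof Choose $a$ with $4\rho^a\le1/4$. With probability at least $1/4$, two sides are connected in $K_n$ while none of the four corner $a$-squares belongs to $K_a$. The connecting path then leaves the $3\times3$ block of $(a+2)$-squares centred at the one in which it starts. So it crosses an outer row or column of this block in the short direction. There are at most $4M^{2a+4}$ such rectangles.

From now on use the model with $n'=\lfloor n/2\rfloor\le n-a-2$ levels. By scaling and monotonicity, $U$ crosses $[0,1]\times[0,3]$ horizontally with probability at least $c_1=M^{-2a-4}/16$.

Put $h=M^{-4}$ and $m=7M^4$. Choose $\ell\ge5$ with $2(m+1)\rho^\ell\le c_1/2$, and put $\eta=M^{-\ell}$. We take $n_0$ so large that $n'\ge\ell$. By scaling, $U^4$ crosses $[0,3h]\times[0,h]$ vertically with probability at least $c_1$. Hence there are $\ell$-squares $Z$ and $Z+(w,h-\eta)$ in this rectangle which, with probability at least a constant $c_2$, are joined inside it by a path of $U^\ell$.

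Let $Z_0$ be an $\ell$-square just below the horizontal axis that contains $(1/2,0)$. For $0\le i\le m$ define
$$
Z_i=Z_0+\big(w\,\mathbf 1_{\{i\text{ odd}\}},\ i(h-\eta)\big),\qquad W_i=Z_i\cup\big(Z_i-(\eta,0)\big).
$$
All $W_i$ lie in the strip $0<x<1$, and $W_m$ lies above height $3$. By translation and reflection, for each $i<m$ the event
$$
F^i=\{U^\ell\text{ joins }Z_i\text{ to }Z_{i+1}\text{ inside }[\tfrac5{16},\tfrac{11}{16}]\times[-1,7]\}
$$
has probability at least $c_2$.

The probability that $W_i$ contains a pixel of $U$ is at most $2\rho^\ell$. So with probability at least $c_1/2$, there is a self-avoiding horizontal crossing of $[0,1]\times[0,3]$ in $U$ that avoids all $W_i$. It passes above $W_0$ and below $W_m$. Therefore, for some fixed $i<m$, the increasing event
$$
E=\{U^\ell\text{ has such a crossing passing above }W_i\text{ and below }W_{i+1}\}
$$
has probability at least $c_1/(2m)$. (In $E$ the crossing only has to avoid $W_i$ and $W_{i+1}$.)

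Let $E_j$ and $F_j$ be the translates of $E$ and $F^i$ by $(j\eta,0)$. The square $Z_i+(j\eta,0)$ lies below the crossings of both $E_j$ and $E_{j+1}$, and $Z_{i+1}+(j\eta,0)$ lies above both. The path of $F_j$ stays within the vertical strips spanned by these crossings, so it meets both.

If $E_j$ and $F_j$ occur for all $0\le j\le5M^4/\eta$, then $U^\ell$ crosses $[0,5M^4]\times[-1,M^4-1]$ horizontally. By the Harris inequality this has probability at least a constant. Translate upwards by $1$ and shrink by the factor $M^4$. We find that in the model with $n'+4$ levels, $U^{\ell+4}$ crosses $S$ with probability at least a constant. Independently, with probability at least a constant, $S$ contains no hole of level at most $\ell+4$. Thus $f_{n'}(p)\ge f_{n'+4}(p)\ge\alpha$ for a constant $\alpha$. \done

We keep this $\alpha$ for the rest of the section. The next lemma is a quantitative zero-one law. It says that ignoring a few levels makes a crossing very likely.

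\begin{lemma}\label{lem:amplify}
Let $E$ be an increasing property of the open pixels in a bounded region, with $\PP(U\in E)>0$. If $p_1,\dots,p_r\in[\kappa,\rho]$, then $\PP(U^r\notin E)\le\rho^r/\PP(U\in E)$.
\end{lemma}

\proof Fix $1\le j\le r$. Let $a(u)$ be the probability of $U^{j-1}\in E$ when $p_j$ is replaced by $u$. So $a(p_j)=\PP(U^{j-1}\in E)$ and $a(1)=\PP(U^j\in E)$. By Russo's formula,
$$
u\,a'(u)=\sum_Q\PP(E\text{ holds, but fails if $Q$ is made a hole}),
$$
where $Q$ runs over the $j$-squares.

The restrictions of $U^{j-1}$ to different $j$-squares are independent. Condition on all of them except the one in $Q$. If $E$ holds when $Q$ is a hole, the conditional variance of $\mathbf 1_E$ is zero. Otherwise it is at most the conditional probability of $E$. The Efron--Stein inequality \cite{ES} bounds the variance of $\mathbf 1_E$ by the sum of the expected conditional variances, so $a(1-a)\le ua'$.

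This means that $u(1-a(u))/a(u)$ is non-increasing on $[p_j,1]$. Hence the odds against $U^j\in E$ are at most $p_j$ times the odds against $U^{j-1}\in E$. Multiplying over $j$ gives the result. \done

\subsection{Sensitive squares}

When studying $H$, we regard the half-planes $x\le0$ and $x\ge5$ as open, and all other pixels outside $S$ as closed. Then $H$ says that the two half-planes are joined. The sets $U^j$ keep their original meaning.

A square is \emph{pivotal} if $H$ occurs when it is retained and fails when it is a hole. Let $I_i=\partial f/\partial p_i$, which is the expected number of pivotal $i$-squares.

For a $k$-square $Q\subseteq S$ with $0\le k<N$, let $B(Q)$ be the $3\times3$ block of $k$-squares centred at $Q$. Call $Q$ \emph{sensitive} if $H$ occurs when all squares of level greater than $k$ in $B(Q)$ are retained, and fails when they are all holes. This event is independent of the states of those squares. Let $A_k$ be the expected number of sensitive $k$-squares. The parent of a sensitive square is sensitive, so
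\begin{equation}\label{trivial}
A_0\le5,\qquad A_k\le M^2A_{k-1}.
\end{equation}

\begin{lemma}\label{lem:sensitive}
There is a constant $C_1$ with the following property. Suppose $0\le k<N$, $p_1,\dots,p_{N-1}\in[\kappa,\rho]$, and $f(p_{j+1},\dots,p_N)\ge\alpha/2$ for $1\le j\le k$. Then
$$
A_k\le C_1\Big(2^{-k}+\sum_{i=1}^k2^{i-k}I_i\Big).
$$
\end{lemma}

\proof Choose $r$ with $20M^2\rho^r/\alpha\le1/2$. Let $1\le j\le k-r$, let $Q\subseteq S$ be a $j$-square with parent $Q'$, and let $B^*$ be the $5\times5$ block of $j$-squares centred at $Q$. Note that $B^*\subseteq B(Q')$.

Let $G$ be the event that $U^{j+r}$ crosses each of the five rows and five columns of $B^*$ lengthwise. Lemma \ref{lem:amplify}, applied to $(p_{j+1},\dots,p_N)$, gives $\PP(G^c)\le20\rho^r/\alpha$. Moreover $G$ is independent of the sensitivity of $Q'$. Hence
\begin{equation}\label{split}
\PP(Q\text{ sensitive})\le\PP(Q\text{ sensitive},\,G)+\frac1{2M^2}\,\PP(Q'\text{ sensitive}).
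\end{equation}

Let $V$ be the set of squares of levels $j+1,\dots,j+r$ in $B^*$. Its size $v$ is a constant. Suppose that $Q$ is sensitive and $G$ occurs. If all squares of $V$ are made holes, then $H$ fails. We claim that $H$ occurs in the configuration $\omega^+$ in which all squares of $V$ are retained.

Call a $j$-square of $B^*$ \emph{available} if it lies in one of the two half-planes, or lies in $S$ and in no hole of level at most $j$. By $G$, every maximal horizontal or vertical run of available squares has a crossing along the run that is open in $\omega^+$. Call this crossing its \emph{thread}. The threads of a horizontal and a vertical run with a common square intersect. So all threads of an edge-connected family of available squares are connected in $\omega^+$.

Since $Q$ is sensitive, there is a path between the half-planes that is open when all squares of level greater than $j$ in $B(Q)$ are retained. We take its ends outside $B^*$. Outside $B(Q)$ the path is open in $\omega^+$, and inside $B^*$ it uses only available squares.

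Consider a maximal stretch of the path inside $B^*$ that visits $B(Q)$. The stretch starts at a side of $B^*$. Before reaching $B(Q)$, it crosses the outer row or column along that side in the short direction. It does so within one run, so it meets the thread of that run. The same holds at the other end of the stretch. Both runs belong to the same edge-connected family, so the part in between can be replaced by threads. Doing this for every such stretch proves the claim.

Now retain the squares of $V$ one at a time, starting from all holes. At some moment $H$ starts to occur. So for the given states outside $V$, there is an assignment of states to $V$ under which some square of $V$ is pivotal. Every assignment has probability at least $\kappa^v$, because $j+r<N$. Therefore
$$
\PP(Q\text{ sensitive},\,G)\le\kappa^{-v}\sum_{y\in V}\PP(y\text{ pivotal}).
$$
Each $y$ occurs here for at most $25$ squares $Q$. Summing (\ref{split}) over $Q$ gives
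$$
A_j\le\tfrac12A_{j-1}+25\kappa^{-v}\sum_{i=j+1}^{j+r}I_i,\qquad 1\le j\le k-r .
$$
For $k\ge r$, iteration yields
$$
A_{k-r}\le5\cdot2^{r-k}+25\kappa^{-v}2^r\sum_{i=1}^k2^{i-k}I_i .
$$
By (\ref{trivial}) the lemma follows with $C_1=25\kappa^{-v}(2M^2)^r$. For $k<r$ it follows from (\ref{trivial}) alone. \done

\subsection{The damage done by one level}

Fix $p$ and put $q=1-p$. For an integer $m\ge0$ and $s\in[0,1)$, the \emph{model at time $m+s$} is the one with vector
$$
(\underbrace{p,\dots,p}_{m},1-sq).
$$
Let $B=[-1,2]^2$. A \emph{pattern} $\sigma$ labels each of the eight outer unit squares of $B$ as open, closed or random. The central square is always random. We use the holes of the model only in the random squares, and take the other squares entirely open or entirely closed, according to their label.

At time $m+s$, an $(m+1)$-square $y\subseteq[0,1]^2$ is a \emph{$\sigma$-cut} if both of the following hold:
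\begin{itemize}
\item $y$ is open when it is retained;
\item when $y$ is a hole, two different open components of $B$ share an edge with $y$ and reach $\partial B$.
\end{itemize}
This event does not depend on the state of $y$. Define
$$
D(m+s)=\sum_\sigma\sum_y\PP(y\text{ is a $\sigma$-cut at time }m+s).
$$

\begin{lemma}\label{lem:product}
For $\bp=(p_1,\dots,p_k,p,\dots,p,1-sq)$ of length $N=k+m+1$, we have $I_N\le A_k\,D(m+s)$.
\end{lemma}

\proof Let $y$ be a pivotal $N$-square, lying in the $k$-square $Q$. Then $Q$ is sensitive. The two half-planes, the closed region outside $S$ and the holes of level at most $k$ determine a pattern $\sigma$ on $B(Q)$. After rescaling $B(Q)$ to $B$, the square $y$ is a $\sigma$-cut. The event that $y$ is a $\sigma$-cut for some $\sigma$ depends only on squares of level greater than $k$ in $B(Q)$. It is therefore independent of the sensitivity of $Q$. Now sum over $y$ and $Q$. \done

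The total damage over all levels is bounded, because large components cannot split too often.

\begin{lemma}\label{lem:cuts}
If $f_n(p)\ge\alpha$, then $q\int_0^nD(t)\,dt\le C_2:=16\cdot3^8/\alpha$.
\end{lemma}

\proof Give each $j$-square $y$ with $1\le j\le n$ an independent uniform variable $\xi_y\in[0,1]$. If $\xi_y<q$, let $y$ become a hole at time $j-1+\xi_y/q$. Otherwise it is never a hole. This couples the models at all times $t\le n$, and almost surely the holes in $B$ appear one at a time.

Fix $\sigma$. Call an open component of $B$ \emph{large} if it contains a crossing in the short direction of one of the four $1\times3$ rectangles along the sides of $B$. A \emph{split} is a moment at which a large component breaks into pieces of which at least two are large. If $y$ is a $\sigma$-cut when it becomes a hole, then a split occurs. During $(m,m+1)$, the moment at which a given $(m+1)$-square becomes a hole has density $q$. So the contribution of $\sigma$ to $q\int_0^nD$ is at most the expected number of splits.

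Any two large components, taken at any times, are nested or disjoint. They thus form a finite forest under inclusion. Each split gives a vertex with at least two children, so the number of splits is at most the number of leaves. The leaves are pairwise disjoint.

Let $R$ be one of the four rectangles, and suppose $L$ leaves cross it. Choose a self-avoiding crossing in each, and number these $\gamma_1,\dots,\gamma_L$ in their order along $R$. For $i<L$, choose for each of the leaves of $\gamma_i$ and $\gamma_{i+1}$ a time at which it is a component. At the earlier of these times, both crossings are open and lie in different components. By duality, closed pixels then cross $R$ between $\gamma_i$ and $\gamma_{i+1}$.

The holes and closed unit squares that contain these pixels lie in $R$ and avoid both crossings. So they too lie between $\gamma_i$ and $\gamma_{i+1}$. The $L-1$ closed crossings therefore use disjoint sets of squares, and at most three of them use a closed unit square. Consequently, at time $n$ there are at least $L-4$ disjoint occurrences of the event that holes cross $R$ in the short direction.

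This event has probability at most $1-f_n(p)\le1-\alpha$. The BK inequality gives $\PP(L\ge4+i)\le(1-\alpha)^i$, so $\mathbb E L\le4/\alpha$. Summing over the four rectangles and the $3^8$ patterns completes the proof. \done

\subsection{Adding infinitely many levels}

\noindent\textbf{Proof of Theorem \ref{thm1}} Suppose $\pi_n(p)\ge1/2$. Since $\pi_n(p)\le M^2p$, we have $p\ge\kappa$. By Theorem \ref{thm2} we may assume $p\le0.95$. We may also assume that $n$ exceeds a suitable constant, since smaller $n$ are covered by enlarging $C(M)$.

Put $n'=\lfloor n/2\rfloor$. By Lemma \ref{lem:rsw}, $f_{n'}(p)\ge\alpha$. By Lemma \ref{lem:cuts}, there is an integer $0\le m<n'$ with
$$
\delta:=q\int_m^{m+1}D(t)\,dt\le\frac{C_2}{n'} .
$$
We take $n$ so large that $2C_1C_2/n'\le\min(\alpha/2,\,0.04)$. Let $\Delta(s)=q\int_m^{m+s}D(t)\,dt$. For $k\ge0$ and $s\in[0,1]$ define
$$
\bp(k,s)=(p_1,\dots,p_k,\underbrace{p,\dots,p}_m,1-sq),
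$$
where
$$
p_i=p+C_1\Big((2-2^{i-k+1})\,\delta+2^{i-k}\Delta(s)\Big),\qquad 1\le i\le k .
$$
These vectors have three properties.
\begin{enumerate}
\item All $p_i$ lie in $[p,\,p+2C_1\delta]\subseteq[\kappa,\rho]$.
\item Deleting the first $j\le k$ entries of $\bp(k,s)$ gives $\bp(k-j,s)$.
\item The vector $\bp(k+1,0)$ is $\bp(k,1)$ followed by an entry $1$. So these two vectors define the same model.
\end{enumerate}

Put $F_k(s)=f(\bp(k,s))$. We prove by induction on $k$ that
\begin{equation}\label{induction}
F_k(s)\ge\alpha-C_1\delta\sum_{j=0}^k2^{-j}\ge\frac\alpha2\qquad\text{for all }s\in[0,1].
\end{equation}
Assume this for all indices smaller than $k$. By properties 1 and 2, Lemma \ref{lem:sensitive} applies to $\bp(k,s)$. Together with Lemma \ref{lem:product} it gives, for $0<s<1$ and $N=k+m+1$,
\begin{align*}
F_k'(s)&=qD(m+s)\,C_1\sum_{i=1}^k2^{i-k}I_i-qI_N\\
&\ge qD(m+s)\Big(C_1\sum_{i=1}^k2^{i-k}I_i-A_k\Big)\ \ge\ -C_12^{-k}qD(m+s).
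\end{align*}
Hence $F_k(s)\ge F_k(0)-C_12^{-k}\delta$. We have $F_0(0)=f_m(p)\ge\alpha$, and $F_k(0)=F_{k-1}(1)$ for $k\ge1$ by property 3. This proves (\ref{induction}).

Let $p'=p+2C_1\delta$. By monotonicity, $\theta_{k+m}(p')\ge f_{k+m}(p')\ge F_k(0)\ge\alpha/2$ for all $k$. So $\theta(p')>0$, and
$$
p_c(M)\le p'\le p+\frac{6C_1C_2}n .
$$
This proves the first assertion. It applies to $p=p_c^n(M)$, because $\pi_n(p_c^n(M))=p_c^{site}>1/2$.

Finally, $\pi_n$ is a polynomial with integer coefficients, strictly increasing on $[0,1]$, which can be found by enumeration. Let $\bar p_n$ be the solution of $\pi_n(p)=1/2$ in $[0,1]$. By (\ref{don}) and the first assertion,
$$
\bar p_n\le p_c(M)\le\bar p_n+\frac{C(M)}n .
$$
Since $\bar p_n$ and $C(M)$ are computable, so is $p_c(M)$. \done

\section{Counting chains of holes}\label{sec:chains}

If $K_n$ has no vertical crossing, then a chain of holes runs from left to right. We bound the probability of this by a union bound. Most of a chain is irrelevant, so we record only a subset of it, chosen recursively. Counting recursively chosen witnesses is a familiar device in dependent percolation; see for instance \cite{Rath}.

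\subsection{Bridges and skeletons}

Fix $n$, $q=1-p\in(0,1)$ and an auxiliary number $b\in(0,1)$, and put $x=q+b$. A \emph{chain} is a sequence of distinct squares of levels $1,\dots,n$ in which consecutive squares intersect. A \emph{passage} through a closed horizontal or vertical strip is a chain in the strip such that its first square, and no other, meets one side, and its last square, and no other, meets the opposite side. Thus a passage has a direction.

\begin{lemma}\label{lem:extract}
Let $T$ be a strip. Suppose each square of a chain either lies in $T$ or misses the interior of $T$. If the first square meets the closed half-plane on one side of $T$, and the last square meets the one on the other side, then a consecutive part of the chain is a passage through $T$.
\end{lemma}

\proof End at the first square that meets the second half-plane. Start at the last square, not later than that one, that meets the first half-plane. All squares of this part meet the interior of $T$, and hence lie in $T$. \done

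We always extract passages as in this proof. A \emph{$k$-strip} is an infinite row or column of $k$-squares, and a \emph{$k$-bridge} is a passage through a $k$-strip. A $k$-bridge is either a single $k$-square, or consists of squares of level greater than $k$. We call it \emph{simple} in the first case and \emph{compound} in the second.

To each bridge we will assign a \emph{skeleton}. This is a subset of its squares that contains the first and the last one, with these two marked. A skeleton with $s$ squares has weight $q^s$. The \emph{weight} of a family of bridges is the total weight of its distinct skeletons. It bounds the probability that some bridge in the family consists of holes. A simple bridge is its own skeleton. For compound bridges, we choose the skeletons by downward induction on $k$ so as to achieve the following property.

\medskip
\noindent$(P_k)$\quad \emph{Fix a $k$-strip, a direction across it, and a $(k+1)$-strip perpendicular to it. The compound $k$-bridges whose first square lies in this $(k+1)$-strip have weight at most $b/M$.}
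\medskip

For $k\ge n$ there are no compound bridges, so $(P_k)$ holds. Under $(P_k)$, among the $k$-bridges with a given direction that start in a given $k$-square, the simple one has weight at most $q$ and the compound ones have weight at most $b$.

If $K_n$ has no vertical crossing, then by duality and Lemma \ref{lem:extract} there is a compound $0$-bridge of holes from left to right in the unit square. By symmetry it follows that
\begin{equation}\label{peierls}
(P_0)\quad\Longrightarrow\quad\theta_n(1-q)\ge1-b .
\end{equation}

\subsection{Decomposing a passage}

Let $\gamma$ be a left-to-right passage through the union of $j\ge2$ adjacent columns of $l$-squares, and suppose all its squares have level at least $l$. A compound $k$-bridge is the case $l=k+1$, $j=M$. The other directions are treated symmetrically.

Lemma \ref{lem:extract} gives an $l$-bridge $\gamma_i$ across the $i$th column. These bridges lie in different columns, so they are disjoint, and they occur in $\gamma$ in the order $\gamma_1,\dots,\gamma_j$. The bridge $\gamma_1$ starts with the first square of $\gamma$, and $\gamma_j$ ends with the last. Let $\lambda_i$ be the part of $\gamma$ strictly between $\gamma_i$ and $\gamma_{i+1}$, which may be empty. Put
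$$
g_j=(j-2)q+jb,\qquad J_j=1+\frac2{1-g_j}.
$$

\begin{lemma}\label{lem:rows}
Suppose $(P_l)$ holds and $g_j<1$. The passages $\gamma$ as above that start in a given $l$-square can be given skeletons of total weight at most $x^jJ_j^{\,j-1}$.
\end{lemma}

\proof Consider the row of $l$-squares in which $\gamma_i$ ends, and the row in which $\gamma_{i+1}$ starts. By Lemma \ref{lem:extract}, $\lambda_i$ contains a vertical $l$-bridge across each row strictly between these two. Let the skeleton of $\gamma$ be the union of the skeletons of these vertical bridges and of $\gamma_1,\dots,\gamma_j$. All these skeletons are disjoint, so their weights multiply.

A vertical bridge across a given row starts in one of $j$ squares of level $l$. If it is simple, it is not in the first or last column, since $\lambda_i$ does not meet the sides of the strip. So the choices for one row have weight at most $g_j$.

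The choices for $\gamma_1$ have weight at most $x$. The skeleton of $\gamma_i$ determines the row in which $\gamma_i$ ends. Summing over the number $d$ of rows by which the start of $\gamma_{i+1}$ is displaced, the choices for $\lambda_i$ and $\gamma_{i+1}$ have weight at most
$$
x\sum_{d\in\mathbb Z}g_j^{\max(|d|-1,\,0)}=xJ_j .
$$
The lemma follows by multiplication. \done

\subsection{Three criteria}

Lemma \ref{lem:rows} already gives a criterion for percolation. For $M=2,3$ we sharpen it by also charging for parts of rows. For this we put $h_0=1$ and
$$
\begin{array}{llll}
M=2:& h_1=2q+4b, & & g=h_1^2,\\[2pt]
M=3:& h_1=8q+9b, & h_2=q+9x^2J_2, & g=g_3 .
\end{array}
$$
Further, let
$$
u=\frac1M\sum_{i=0}^{M-1}h_i,\qquad v=\max_{0\le i<M}\frac{h_i+h_{M-1-i}}2,\qquad G=\frac1{1-g},
$$
$$
\Lambda=\begin{pmatrix}q(1+2G)&b(1+2Gu)\\ q(1+2Gv)&b(1+2Guv)\end{pmatrix}.
$$

\begin{proposition}\label{prop}
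Each of the following conditions implies $\theta(1-q)\ge1-b>0$.
\begin{enumerate}
\item[(a)] $g_M<1$ and $Mx^MJ_M^{M-1}\le b$.
\item[(b)] $M\in\{2,3\}$, $g<1$, $g_2<1$ and $M\,(q,b)\,\Lambda^{M-1}(1,1)^{\mathsf T}\le b$.
\item[(c)] $\mu:=8q+12b<1$ and $3Mx^2\mu^{M-2}/(1-\mu)\le b$.
\end{enumerate}
\end{proposition}

\proof By (\ref{peierls}), it suffices to deduce $(P_k)$ from the properties $(P_l)$ with $l>k$. Let $\gamma$ be a compound $k$-bridge from left to right that starts in a given $(k+1)$-square. Decompose it as above.

\medskip
(a) This is Lemma \ref{lem:rows} with $l=k+1$ and $j=M$.

\medskip
(b) A \emph{row} now means a horizontal $(k+1)$-strip, and a \emph{subrow} a horizontal $(k+2)$-strip. The \emph{band} of the first or last square of $\gamma_i$ is the row containing it if $\gamma_i$ is simple, and the subrow containing it otherwise.

Consider the band in which $\gamma_i$ ends and the band in which $\gamma_{i+1}$ starts. If they lie in the same row, we record nothing from $\lambda_i$. Otherwise the gap between them consists of a number of whole rows, and a partial row next to each band. A partial row consists of $e$ subrows, where $0\le e<M$, and $e=0$ next to the band of a simple bridge.

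For each whole row we record the skeleton of a bridge across it if $M=3$. If $M=2$, then $\lambda_i$ contains no $(k+1)$-square, and we record the skeletons of bridges across both subrows. For each partial row with $e\ge1$ we proceed as follows.
\begin{itemize}
\item If $\lambda_i$ has a $(k+1)$-square in this row, we record one such square. The weight of the choices is at most $(M-2)q$.
\item Otherwise Lemma \ref{lem:extract} gives a passage through the $e$ subrows, and we record its skeleton. For $e=1$ this passage is a $(k+2)$-bridge that avoids the sides of the $k$-strip, so the weight is at most $(M^2-2)q+M^2b$. For $e=2$, which requires $M=3$, the weight is at most $9x^2J_2$ by Lemma \ref{lem:rows}.
\end{itemize}
Thus a partial row has weight at most $h_e$, and a whole row has weight at most $g$. The skeleton of $\gamma$ consists of all recorded squares and the skeletons of the $\gamma_i$. These sets are disjoint.

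Fix the skeleton of $\gamma_i$, and sum over the choices for $\lambda_i$ and $\gamma_{i+1}$. Starting $\gamma_{i+1}$ in the same row contributes at most $q$ if it is simple, and at most $b$ if it is compound. Starting it in another row contributes a product of three factors.
\begin{itemize}
\item The direction, up or down, and the first partial row give at most $2$ if $\gamma_i$ is simple, and at most $2v$ if it is compound.
\item The whole rows give at most $\sum_{d\ge0}g^d=G$.
\item The last partial row and $\gamma_{i+1}$ give at most $q$ if $\gamma_{i+1}$ is simple. By $(P_{k+1})$ they give at most $\sum_eh_e\,b/M=ub$ if it is compound.
\end{itemize}
The resulting bounds are the entries of $\Lambda$, with rows and columns in the order simple, compound. The choices for $\gamma_1$ give the vector $(q,b)$. So the total weight is at most $(q,b)\Lambda^{M-1}(1,1)^{\mathsf T}\le b/M$.

\medskip
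(c) Let $\lambda$ be the whole part of $\gamma$ strictly between $\gamma_1$ and $\gamma_M$, and let $y_0$ be the last square of $\gamma_1$. Given $y_t$, let $Q_t$ be the $(k+1)$-square containing it, and let $B_t$ be the $3\times3$ block of $(k+1)$-squares centred at $Q_t$. Let $y_{t+1}$ be the first square of $\lambda$ after $y_t$ that meets $\partial B_t$. If there is none, we stop.

By Lemma \ref{lem:extract}, the part of $\lambda$ after $y_t$ and up to $y_{t+1}$ ends with an outward $(k+1)$-bridge across an outer row or column of $B_t$. This bridge lies in $B_t$. If it is simple, it is one of $8$ squares. If it is compound, it has one of $4$ directions and starts in one of $3$ squares of level $k+1$. So the choices for one step have weight at most $\mu$. Moreover, $Q_{t+1}$ touches $Q_t$.

Suppose we stop at $y_t$. Then the first square of $\gamma_M$ lies in $B_t$, and it also lies in the last column. This forces $t\ge M-2$, and leaves at most three $(k+1)$-squares in which $\gamma_M$ can start. Let the skeleton of $\gamma$ be the disjoint union of the skeletons of $\gamma_1$, of the $t$ outward bridges, and of $\gamma_M$. The total weight is at most $3x^2\sum_{t\ge M-2}\mu^t\le b/M$. \done

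\section{Numerical results}\label{sec:num}

\noindent\textbf{Proof of Theorem \ref{thm2}} In each case we verify a condition of Proposition \ref{prop} with strict inequality. By continuity the condition then holds for a slightly larger $q$, so that $p_c(M)<1-q$.

\medskip
\emph{The case $M=2$.} Take $q=0.05$ and $b=0.047$. Then $h_1=0.288$, $u=v=0.644$ and $2G<2.1809$. Entrywise,
$$
\Lambda\le\begin{pmatrix}0.1591&0.1131\\0.1203&0.0896\end{pmatrix}.
$$
The left side of (b) is at most $2(0.05\cdot0.2722+0.047\cdot0.2099)<0.04696<b$.

\medskip
\emph{The case $M=3$.} Take $q=0.07$ and $b=0.035$. Then $h_1=v=0.875$, $h_2<0.383$, $u<0.753$ and $g=0.175$. Hence
$$
\Lambda\le\begin{pmatrix}0.240&0.099\\0.219&0.091\end{pmatrix},\qquad
\Lambda^2\begin{pmatrix}1\\1\end{pmatrix}\le\begin{pmatrix}0.1121\\0.1025\end{pmatrix}.
$$
The left side of (b) is at most $3(0.07\cdot0.1121+0.035\cdot0.1025)<0.0344<b$.

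\medskip
\emph{The case $M=4$.} Take $q=0.08$ and $b=0.02$. Then $x=0.1$, $g_4=0.24$ and $J_4^3<48$. The left side of (a) is less than $0.0192<b$.

\medskip
\emph{The cases $5\le M\le11$.} Take $q=0.07$ and $b=0.002$. Then $g_M\le0.652$, and (a) holds by the following table.
\begin{center}
\begin{tabular}{l|ccccccc}
$M$&5&6&7&8&9&10&11\\\hline
$10^4\,Mx^MJ_M^{M-1}$ is less than&16&7&4&3&3&3&6
\end{tabular}
\end{center}

\emph{The cases $M\ge12$.} Take $q=0.07$ and $b=0.004$, so that $\mu=0.608$. For $M=12$ the left side of (c) is less than $0.0035<b$, and it decreases with $M$. \done

We close with a consequence for the upper bounds $p_c(\Psi_{M,k})$, $k\ge0$, of \cite[Section 4.2]{Don}. In that construction a boundary segment counts as connected only if a strict majority of its $M$ subsegments do, and so on recursively.

For $M=4$, this requires a tree of surviving squares along the boundary in which every square has at least three of its four boundary children in the tree. The depth of the tree tends to infinity with $n$. Let $z_d$ be the probability that a given boundary square is retained and is the root of such a tree of depth $d$. Then
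$$
z_{d+1}=p\,(4z_d^3-3z_d^4)\le\tfrac{256}{243}\,p\,z_d ,
$$
so $z_d\to0$ if $p<243/256$. Therefore $p_c(\Psi_{4,k})\ge243/256>0.949$ for every $k$. Since $p_c(4)<0.92$, these bounds do not converge to $p_c(4)$, in contrast with the upper bounds $\bar p_n+C(M)/n$ of Theorem \ref{thm1}.

\end{document}
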